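\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Cusp forms as $p$-adic limits via binomial coefficients]{Cusp forms as $p$-adic limits via central binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ahlgren and Samart proved a quantitative theorem which realizes the newform of weight $2$ and level $32$ as a $p$-adic limit for every prime $p\equiv 3\pmod 4$. We give a short elementary proof. After a change of variable given by an eta-quotient, the whole theorem follows from one congruence for central binomial coefficients.
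\end{abstract}

\maketitle

\section{Introduction}

El-Guindy and Ono \cite{EO} found a $p$-adic relation between the newform of weight $2$ and level $32$ and a weakly holomorphic form of the same weight and level. The functions involved are
\begin{align*}
g(z)&=\eta^2(4z)\eta^2(8z)=\sum_{n\ge 1}a(n)q^n=q-2q^5-3q^9+\cdots,\\
L(z)&=\frac{\eta^6(8z)}{\eta^2(4z)\eta^4(16z)}=\frac1q+2q^3-q^7-\cdots,\\
F(z)&=-g(z)L(2z)=\sum_{n\ge -1}C(n)q^n=-\frac1q+2q^3+q^7-2q^{11}+\cdots.
\end{align*}
Using harmonic Maass forms and \cite{GKO}, they showed that $F|U(p^{2m+1})/C(p^{2m+1})$ tends $p$-adically to $g$ when $p\equiv 3\pmod 4$ is a prime not dividing $C(p)$. Ahlgren and Samart \cite[Theorem 1.1]{AS} removed the condition on $C(p)$ and bounded the rate of convergence. In their theorem, $v_p$ of a series is the least $p$-adic valuation of its coefficients.

\begin{theorem}[Ahlgren--Samart]\label{T:main}
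If $p\equiv 3\pmod 4$ is prime and $m\ge 0$ is an integer, then
\begin{align}
v_p(C(p^{2m+1}))&=m,\label{E:val}\\
v_p\left(\frac{F|U(p^{2m+1})}{C(p^{2m+1})}-g\right)&\ge m+1.\label{E:rate}
\end{align}
\end{theorem}

The proof in \cite{AS} uses two dual families of weakly holomorphic forms and the action of the Hecke operators on them. A separate argument, with filtrations modulo $p$ and a basis of $M_2(\Gamma_0(32))$, shows that $p\nmid C(p)$. Hanson and Jameson \cite{HJ} and Dicks \cite{Di} carried this method over to other CM forms.

The proof given here needs none of these tools. We show directly that there is a unit $\lambda\in\Z_p^\times$ with
\begin{equation}\label{E:key}
C(pn)\equiv \lambda\, a(n)\pmod{pn\Z_p}\qquad\text{for all } n\ge 1,
\end{equation}
and both parts of the theorem follow at once. The point is that a congruence of this shape survives an integral change of variable. When $q$ is replaced by the eta-quotient $t=L(2z)^{-1/2}$, the coefficients on both sides become central binomial coefficients, and we can compare them by cancelling factorials. We do not treat the companion results of \cite{AS} in weights $3$ and $4$.

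The closest earlier work is that of Guerzhoy \cite[\S 3]{Gu}, which contains \eqref{E:key} in substance. He obtains the existence of the constant from Honda's theorem on the formal group of an elliptic curve, Katz's description of its Dieudonn\'e module \cite{Ka}, and an invariance theorem for isomorphisms of formal groups. From this he deduces a binomial congruence, which he uses to evaluate the constant. We argue in the opposite direction. The binomial congruence is proved by hand, and the integrality of our parameter (which differs from his) is visible from its product expansion, so those three results are not required. Our last step is a quantitative form of the proof of \cite[Proposition 1]{Gu}.

The two elementary devices which we use are classical. Lemma~\ref{L:binom} rests on the idea behind Morita's $p$-adic gamma function \cite{Mo}; see \cite[\S 5.4]{LL} for a similar calculation when $p\equiv 1\pmod 4$. Transferring a congruence from one parameter to another, as in Lemma~\ref{L:transfer}, is familiar from the work of Honda \cite{Ho}, Katz \cite{Ka}, and Beukers \cite{Be}.

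\section{Background}

Let $q=e^{2\pi iz}$ and $\eta(z)=q^{1/24}\prod_{n\ge1}(1-q^n)$. We write $[q^n]f$ for the coefficient of $q^n$ in a Laurent series $f$, and we set
\[
f|U(m):=\sum_n \big([q^{mn}]f\big)q^n,\qquad \Theta f:=q\frac{df}{dq}.
\]
For $A,B\in\Q_p$, the congruence $A\equiv B\pmod M$ means that $A-B\in M\Z_p$. Congruences between series are read coefficientwise.

We recall the standard criterion for eta-quotients \cite[Theorems 1.64 and 1.65]{On}. Suppose that $k=\frac12\sum_{\delta\mid N}r_\delta$ is an even integer, that $24$ divides $\sum\delta r_\delta$ and $\sum (N/\delta)r_\delta$, and that $\prod\delta^{r_\delta}$ is a rational square. Then $\prod_{\delta\mid N}\eta(\delta z)^{r_\delta}$ is modular of weight $k$ on $\Gamma_0(N)$. It has no zeros or poles in the upper half-plane, and its order at a cusp with denominator $d\mid N$ is
\[
\frac{N}{24\,d\gcd(d,N/d)}\sum_{\delta\mid N}\frac{\gcd(d,\delta)^2r_\delta}{\delta}.
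\]
With $N=32$, this shows that $g$ is a cusp form of weight $2$ with a simple zero at every cusp, and that
\[
x:=L(2z)
\]
is a function on $X_0(32)$ whose only pole is at $\infty$. Modularity enters the proof only through the following two known facts.

\begin{lemma}\label{L:background}
We have
\begin{equation}\label{E:ode}
(\Theta x)^2=4(x^3+4x)g^2.
\end{equation}
If $p\equiv 3\pmod 4$ is prime and $n\ge 1$, then
\begin{equation}\label{E:hecke}
a(p^2n)=-p\,a(n).
\end{equation}
\end{lemma}

\begin{proof}
The weight $2$ form $\Theta x$ is holomorphic in the upper half-plane and vanishes at every cusp other than $\infty$. Hence $y:=\Theta x/(2g)$ is a function on $X_0(32)$ whose only pole is at $\infty$. Since $x=q^{-2}(1+O(q^8))$ and $g=q(1-2q^4+O(q^8))$, both $y^2$ and $x^3+4x$ have the form $q^{-6}+4q^{-2}+O(q^2)$. Their difference has no poles and vanishes at $\infty$, so it is zero. This is \eqref{E:ode}.

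If $h\in S_2(\Gamma_0(32))$, then $h/g$ has no poles and is therefore constant. So $g$ spans this space and is a Hecke eigenform, which gives $a(p^2n)+p\,a(n)=a(p)a(pn)$. Finally, $a(p)=0$ because $g\in q\Z[\![q^4]\!]$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}

Define
\[
t:=\frac{\eta(8z)\eta^2(32z)}{\eta^3(16z)}=q\prod_{n\ge1}\frac{(1-q^{8n})(1-q^{32n})^2}{(1-q^{16n})^3}.
\]
Then $x=t^{-2}$, and for every $r\in\Z$ the series $t^r=q^r+\cdots$ has integer coefficients. For $k\ge 0$ put
\[
b(4k+1):=(-1)^k\binom{2k}{k},\qquad c(4k-1):=(-1)^{k+1}\binom{2k}{k},
\]
and let $b$ and $c$ vanish at all other integers.

\begin{proposition}\label{P:expansion}
For $n\ge 1$ we have the finite sums
\begin{equation}\label{E:expansion}
a(n)=\sum_{r\ne 0}\frac nr\,b(r)\,[q^n]t^r,\qquad
C(n)=\sum_{r\ne 0}\frac nr\,c(r)\,[q^n]t^r.
\end{equation}
\end{proposition}

\begin{proof}
Substituting $x=t^{-2}$ in \eqref{E:ode} gives $(\Theta t)^2=(1+4t^4)g^2$. Both $\Theta t$ and $g$ have leading term $q$, so the binomial theorem yields
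\[
g=\frac{\Theta t}{\sqrt{1+4t^4}}=\sum_{r\neq 0} b(r)\frac{\Theta(t^r)}{r},\qquad
F=-\frac{g}{t^2}=\sum_{r\neq 0} c(r)\frac{\Theta(t^r)}{r}.
\]
Now take the coefficient of $q^n$.
\end{proof}

Fix a prime $p\equiv 3\pmod 4$. We first prove the analogue of \eqref{E:key} for $b$ and $c$, and then transfer it to $a$ and $C$.

\begin{lemma}\label{L:binom}
There is a unit $\lambda\in\Z_p^\times$ such that $c(pr)\equiv\lambda\,b(r)\pmod{pr}$ for all $r\ge 1$.
\end{lemma}

\begin{proof}
For $k\ge 0$ let
\[
P(k):=\prod_{\substack{1\le i\le k\\ p\nmid i}}i,\qquad u(k):=\frac{P(2k)}{P(k)^2}\in\Z_p^\times.
\]
When $k$ increases by $p^s$, with $s\ge 1$, the numerator and the denominator of $u(k)$ are each multiplied by the members of two reduced residue systems modulo $p^s$. Thus $u(k+p^s)\equiv u(k)\pmod{p^s}$. It follows that $u$ extends continuously to a map $\Z_p\to\Z_p^\times$ satisfying $u(k)\equiv u(k')\pmod{k-k'}$. Set
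\[
e:=(p+1)/4,\qquad \lambda:=(-1)^{e+1}u(1/4).
\]

Both $c(pr)$ and $b(r)$ vanish unless $r=4j+1$ with $j\ge 0$. In that case $pr=4k-1$, where $k=pj+e$. Since $2e<p$, separating the multiples of $p$ gives
\[
k!=p^j\,j!\,P(k),\qquad (2k)!=p^{2j}\,(2j)!\,P(2k).
\]
Hence $\binom{2k}{k}=u(k)\binom{2j}{j}$, or equivalently
\[
c(pr)=(-1)^{e+1}u(k)\,b(r).
\]
As $k-1/4=pr/4$, we have $u(k)\equiv u(1/4)\pmod{pr}$, and the lemma is proved.
\end{proof}

\begin{lemma}\label{L:transfer}
With the same $\lambda$, we have $C(pn)\equiv\lambda\,a(n)\pmod{pn}$ for all $n\ge 1$.
\end{lemma}

\begin{proof}
Regard $t=t(q)$ as an element of $\Z[\![q]\!]$. We have $t(q)^p\equiv t(q^p)\pmod p$, and raising a congruence modulo $p^s$ (with $s\ge1$) to the $p$th power gives one modulo $p^{s+1}$. Therefore $t(q)^{pr}\equiv t(q^p)^r\pmod{pr}$ for each $r\ge 1$. Together with Lemma~\ref{L:binom}, this shows that
\begin{equation}\label{E:term}
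c(pr)\,[q^{pn}]t^{pr}\equiv\lambda\,b(r)\,[q^n]t^r\pmod{pr}.
\end{equation}
After multiplication by $n/r$, this becomes a congruence modulo $pn$. In the sum \eqref{E:expansion} for $C(pn)$, each term whose index is prime to $p$ (including the index $-1$) lies in $pn\Z_p$. Discarding these terms and applying \eqref{E:term} to the others, we obtain
\[
C(pn)\equiv\sum_{r\ge1}\frac nr\,c(pr)\,[q^{pn}]t^{pr}
\equiv\lambda\sum_{r\ge1}\frac nr\,b(r)\,[q^n]t^r=\lambda\,a(n)\pmod{pn}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The series $F|U(p^{2m+1})$ involves only positive powers of $q$. Apply Lemma~\ref{L:transfer} with $p^{2m}n$ in place of $n$. Since $a(p^{2m}n)=(-p)^ma(n)$ by \eqref{E:hecke}, we get
\begin{equation}\label{E:final}
F|U(p^{2m+1})\equiv\lambda(-p)^m g\pmod{p^{2m+1}}.
\end{equation}
The coefficient of $q$ gives $C(p^{2m+1})\equiv\lambda(-p)^m\pmod{p^{2m+1}}$. This proves \eqref{E:val}, because $\lambda$ is a unit and $m<2m+1$. It also allows us to rewrite \eqref{E:final} as
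\[
F|U(p^{2m+1})\equiv C(p^{2m+1})\,g\pmod{p^{2m+1}}.
\]
Dividing by $C(p^{2m+1})$, which has valuation $m$, proves \eqref{E:rate}.
\end{proof}

\begin{remark}
The cases $r=1$ and $n=1$ of the last two lemmas give
\[
C(p)\equiv(-1)^{(p-3)/4}\binom{(p+1)/2}{(p+1)/4}\pmod p,
\]
which makes it plain that $p\nmid C(p)$. For $p=3,7,11$ the right side is $2,-6,20$, in agreement with the values $C(p)=2,1,-2$.
\end{remark}

\end{document}
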